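# Exact Decay Rates of Massive F-Strings

Claude

*Autonomous unpublished manuscript*

We obtain the tree-level rate for an average closed string to split into two strings of given masses and charges, exactly and at all mass levels, in the bosonic, type II and heterotic theories on any torus. Apart from phase space and normalization, the rate is a product of two finite sums of level degeneracies, generated by a Euclidean algorithm on the momenta. It includes the non-universal term and the massive Ramond channels, which earlier calculations dropped. The Ramond channels turn out not to be suppressed. For type II strings we also sum over all channels and derive the exact coefficient of the total width at large mass.

## 1. Introduction

Heavy fundamental strings can be produced at the end of brane inflation. They may survive as cosmic strings [1] or form a gas near the Hagedorn temperature [2,3]. In either case their history depends on how fast they break. A mass level contains exponentially many states, so the useful quantity is the rate averaged over the initial level and summed over the final levels.

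Amati and Russo [4] showed that such an average string emits massless particles thermally. Massless emission by superstrings was studied in [5,6]. For massive emission by bosonic strings, Mañes [7] found a recursion relation which writes the rate as a universal series plus a non-universal remainder. The remainder depends on the emitted state and has to be computed from its vertex operator, case by case. Chen, Li and She [8] extended this analysis to tori and to the emission of NS-NS superstring states. They kept the first term of the series, and argued that Ramond emission is suppressed by the inverse of the initial level.

Frey et al. [2] later corrected the mass dependence of the compactified rate of [8], again using the first term. Firrotta, Kiritsis and Niarchos [9] obtained Boltzmann emission rates for bosonic strings from forward amplitudes. Recent one-loop calculations [10] concern the widths of specified states. To our knowledge, no exact averaged rate has been given for general massive fragments.

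In this note we give that rate. Once all three levels are summed over, the recursion can be applied to either fragment. Applying it always to the lighter one ends, after finitely many steps, at a level with no states, so no remainder is left.

Two ingredients come from other subjects. The commutator used below belongs to the Lie algebra of physical string states [11], which was applied to amplitudes by Moore [12] and constructed for the NS string in [13]. The Euclidean descent is modelled on the counting of negative-discriminant dyons by wall-crossing [14], particularly the continued-fraction solution of Cardoso, Nampuri and Rosselló [15].

Section 2 treats the bosonic string, and Section 3 the superstring in all sectors. In Section 4 we compute the total width of a heavy compactified type II string. Section 5 contains the discussion, and the estimates are proved in the appendix.

## 2. Bosonic string decay: arbitrary levels

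We work in the critical dimension, with $d\ge3$ noncompact spatial dimensions and a flat torus of dimension $d_c$. A closed string of mass $M$, energy $\omega$ and noncompact momentum $\vec k$ has two chiral momenta,

$$p_X=\sqrt{\alpha'/2}\,(\omega,\vec k,Q_X),\qquad X=L,R. \tag{2.1}$$

Here $Q_L$ and $Q_R$ are the usual combinations of KK momentum and winding. We drop $X$ when discussing one chirality. The metric is mostly plus, and we define the level by

$$n(p)=-\tfrac12p^2=\tfrac{\alpha'}{4}(M^2-Q^2). \tag{2.2}$$

The oscillator number is then $n+1$.

Let $\mathcal H_p$ be the space of chiral physical states of momentum $p$, modulo null states. The no-ghost theorem [16] states that for $p\neq0$ this space is positive definite, with dimension $\mathcal G(p)=\mathcal G(n(p))$ given by

$$\sum_n\mathcal G(n)w^n=w^{-1}\prod_{r\ge1}(1-w^r)^{-24}=w^{-1}+24+324w+3200w^2+\cdots. \tag{2.3}$$

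Consider a string at rest decaying into two fragments with noncompact momenta $\pm\vec k$. In each chirality $p=p_1+p_2$, with levels $n,n_1,n_2$. The phase space vanishes at $k=0$, so we take $k>0$. Then $p_1$ and $p_2$ are linearly independent. Since

$$\ell\equiv-p_1\cdot p_2=n-n_1-n_2 \tag{2.4}$$

is an integer, $\Lambda=\mathbb Zp_1+\mathbb Zp_2$ is an even lattice. Below, $a,b$ denotes a basis of $\Lambda$, so none of $a$, $b$, $a\pm b$ vanishes.

For unit-norm states the sphere amplitude is, up to a phase, $(4\kappa/\alpha')\,\mathcal C_L\mathcal C_R$ [16]. Here $\mathcal C=\langle\Phi|V_\phi(1)|\chi\rangle$ is the chiral three-point coupling, and $\kappa^2=8\pi G_N$ in $d+1$ dimensions. The constant is fixed by the graviton coupling $2\kappa\,\epsilon_{\mu\nu}P^\mu P^\nu$. Including two-body phase space, the averaged rate is

$$\Gamma=\frac{2\kappa^2\,\Omega}{(2\pi)^{d-1}\alpha'^2}\,\frac{k^{d-2}}{M^2}\,\frac{S_L}{\mathcal G(n_L)}\,\frac{S_R}{\mathcal G(n_R)}, \tag{2.5}$$

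where $\Omega$ is the area of the unit sphere in $\mathbb R^d$. There is an extra factor $\frac12$ if the fragments have equal masses and charges. The quantity to be computed is $S=S(p_1,p_2)$, where

$$S(a,b)=\sum_{\phi\in\mathcal H_a}F_\phi(b),\qquad F_\phi(b)=\sum_{\chi\in\mathcal H_b}\ \sum_{\Phi\in\mathcal H_{a+b}}\big|\langle\Phi|V_\phi(1)|\chi\rangle\big|^2 . \tag{2.6}$$

All sums run over orthonormal bases. The semi-inclusive sum studied in [7,8] is $F_\phi(p_2)$.

### 2.1. The recursion relation

We first derive the recursion of [7] in operator form. For a Fock state $u$ with momentum in $\Lambda$, set

$$E_u=\oint\frac{dz}{2\pi i}\,V_u(z).$$

The integrand is single valued on Fock spaces with momentum in $\Lambda$.

For $\phi\in\mathcal H_a$, the field $V_\phi$ is primary of weight one. Hence $E_\phi$ commutes with the Virasoro generators and maps $\mathcal H_b$ to $\mathcal H_{a+b}$. Between physical states $V_\phi(z)$ is proportional to $1/z$, so the matrix elements of $E_\phi$ are the couplings $\mathcal C$. Therefore

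$$F_\phi(b)={\rm Tr}_{\mathcal H_b}E_\phi^\dagger E_\phi .$$

The adjoint $E_\phi^\dagger$ is the contour integral of the conjugate vertex operator, which has momentum $-a$.

Exchanging the two operators in an operator product gives the standard relation

$$E_u\,u'=\mp E_{u'}\,u+L_{-1}(\cdots), \tag{2.7}$$

with the upper sign when the product of the two momenta is even. The last term is orthogonal to physical states. It follows that $S(a,b)=S(b,a)$.

Since $a^2$ is even, $V_\phi$ and its conjugate are mutually local. The usual contour argument then gives $[E_\phi^\dagger,E_\phi]=E_{u}$, with $u=E_\phi^\dagger\phi$. This state has weight one and zero momentum, so $u=h\cdot\alpha_{-1}|0\rangle$ for some vector $h$, and $E_u=h\cdot\alpha_0$.

To find $h$, take a real vector $\xi$ and put $u_\xi=\xi\cdot\alpha_{-1}|0\rangle$. By (2.7),

$$\xi\cdot h=\langle u_\xi|E_\phi^\dagger\phi\rangle=\langle E_\phi u_\xi|\phi\rangle=-(\xi\cdot a)\,\langle\phi|\phi\rangle .$$

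For every unit-norm physical state we thus have

$$[E_\phi^\dagger,E_\phi]=-a\cdot\alpha_0 . \tag{2.8}$$

Now take the trace over $\mathcal H_b$, and use ${\rm Tr}_{\mathcal H_b}E_\phi E_\phi^\dagger={\rm Tr}_{\mathcal H_{b-a}}E_\phi^\dagger E_\phi$. This gives the recursion of [7],

$$F_\phi(b)=(-a\cdot b)\,\mathcal G(b)+F_\phi(b-a). \tag{2.9}$$

### 2.2. The non-universal term

Fix $\phi\in\mathcal H_{p_1}$, with $n_1\ge1$ and $n_2\geq0$. Iterating (2.9) gives

$$F_\phi(p_2)=\sum_{j=1}^{A}\big[\ell-2(j-1)n_1\big]\,\mathcal G(p-jp_1)+F_\phi\big(p-(A+1)p_1\big). \tag{2.10}$$

The sum is the universal series of [7,8], and the last term is their remainder. The levels along this chain lie on a parabola,

$$n(p-jp_1)=n_1(j-j_*)^2-\frac{\lambda}{4n_1},\qquad j_*=1+\frac{\ell}{2n_1},\qquad \lambda=\ell^2-4n_1n_2>0 . \tag{2.11}$$

Suppose that $\lambda>n_1^2+4n_1$. At the integer nearest to $j_*$ the level is then below $-1$, and there are no states. Let $A+1$ be the first $j$ with $\mathcal H_{p-jp_1}=0$. The remainder vanishes, and $F_\phi(p_2)$ is exactly independent of $\phi$.

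In this range we can also find how the decay depends on the initial state. The squared coupling of $\Phi$, summed over the second fragment, is $\langle\Phi|E_\phi E_\phi^\dagger|\Phi\rangle$. On $\mathcal H_{p-jp_1}$, eq. (2.8) reads

$$E_\phi^\dagger E_\phi=E_\phi E_\phi^\dagger+2n_1(j_*-j),$$

and the constant is positive for $j\le A$. The spectrum of $E_\phi^\dagger E_\phi$ on this space is therefore the nonzero spectrum of $E_\phi E_\phi^\dagger$ on $\mathcal H_{p-(j-1)p_1}$. Induction from $j=A$ down to $j=1$ shows that on $\mathcal H_p$ the operator $E_\phi E_\phi^\dagger$ has the eigenvalues

$$j\,[\ell-(j-1)n_1]\quad\text{with multiplicity}\quad \mathcal G(p-jp_1)-\mathcal G(p-(j+1)p_1),\qquad 0\le j\le A. \tag{2.12}$$

Closer to threshold the chain need not contain an empty space. Choosing $A<j_*\le A+1$, we see from (2.11) that the remainder couples $\phi$ to two levels below $n_1$. It is a problem of the original type with $\phi$ as the heaviest string. This suggests continuing the recursion on another leg.

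### 2.3. The decay rate

Summing (2.9) over $\phi$, we have the two relations

$$S(a,b)=(-a\cdot b)\,\mathcal G(a)\,\mathcal G(b)+S(a,b-a),\qquad S(a,b)=S(b,a). \tag{2.13}$$

Define a sequence of bases $(a_j,b_j)$ of $\Lambda$ as follows:

1. Start from the pair $\{p_1,p_2\}$.
2. Order the pair so that $n(a_j)\le n(b_j)$, keeping the previous order in a tie.
3. If $\mathcal G(a_j)=0$, stop and call this index $J$. Otherwise pass to $\{a_j,\,b_j-a_j\}$ and repeat from step 2.

We check that the sequence stops. Let $a,b$ be future directed, with $0\le n(a)\le n(b)$. They are independent, so $-a\cdot b>2\sqrt{n(a)n(b)}\ge2n(a)$. Hence

$$n(b-a)<n(b)-n(a),\qquad -(b-a)\cdot(a+b)=2\,[n(b)-n(a)]\ge0 . \tag{2.14}$$

Since $a+b$ is future timelike, the second relation shows that $b-a$ is either spacelike or future directed. The first shows that the sum of the two levels decreases strictly. A negative level must therefore appear after finitely many steps.

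If this level is below $-1$, the sequence has stopped. If it equals $-1$, that vector stays as $a$ until the end, because $n(b-ra)=n(b)+r\,a\cdot b-r^2$ eventually falls below $-1$. The same argument covers a fragment which has level $-1$ from the start.

As $S(a_J,b_J)=0$, we arrive at

$$\boxed{\;S=\sum_{j=0}^{J-1}T_j,\qquad T_j=(-a_j\cdot b_j)\,\mathcal G(a_j)\,\mathcal G(b_j).\;} \tag{2.15}$$

Equations (2.5) and (2.15) give the exact rate in every open channel. Only the levels are needed to evaluate the sum. A triple with $n_1\le n_2$ contributes $(n-n_1-n_2)\,\mathcal G(n_1)\,\mathcal G(n_2)$, and is followed by

$$(n;\,n_1,n_2)\ \longrightarrow\ (n_2;\ n_1,\ 2n_1+2n_2-n). \tag{2.16}$$

The approximation used in [2,8] is the single term $T_0$.

For example, the sequence $(6;1,2)\to(2;0,1)\to(1;0,0)\to(0;-1,0)$ gives

$$S=3\,110\,400+7776+576+24 .$$

The first two terms come from the universal series. The last two add up to $600$, and are the remainder summed over the $324$ emitted states.

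This number can be checked directly, since it is the value of $S$ for $(1;0,0)$. There $E_\phi$ is a DDF oscillator $A^i_{-1}$, and

$$\sum_{i,j=1}^{24}\big\|A^i_{-1}A^j_{-1}|0\rangle\big\|^2=24^2+24=600 .$$

## 3. Superstring decay: NS and R sectors

We keep the definition (2.2), so the lowest level after the GSO projection is $n=0$. Label the NS sector by $+$ and the R sector by $-$. Both $\mathcal H_p^+$ and $\mathcal H_p^-$ have dimension $\mathcal G(n)$, where from now on

$$\sum_n\mathcal G(n)w^n=8\prod_{r\ge1}\Big(\frac{1+w^r}{1-w^r}\Big)^8=8+128w+1152w^2+\cdots . \tag{3.1}$$

For future-directed $a,b$, let $S_{\sigma\tau}(a,b)$ be the summed squared coupling with $a$ in sector $\sigma$ and $b$ in sector $\tau$. The third string is in sector $\sigma\tau$. Every three-point coupling has an NS leg, so we will not need spin fields.

Let $\phi\in\mathcal H^+_a$ be a superprimary of weight $\frac12$. Its zero-picture state $\hat\phi=G_{-1/2}\phi$ is a Virasoro primary of weight one, with the same norm. We now use $E_\phi$ for the contour integral of $V_{\hat\phi}$. Since $[G_r,V_{\hat\phi}(z)]=\partial\big(z^{r+1/2}V_\phi(z)\big)$, the operator $E_\phi$ commutes with the superconformal generators in both sectors.

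The state $E_\phi^\dagger\phi$ has weight $\frac12$ and zero momentum, so it equals $h\cdot\psi_{-1/2}|0\rangle$ for some $h$. Therefore

$$E_\phi^\dagger\hat\phi=G_{-1/2}E_\phi^\dagger\phi=h\cdot\alpha_{-1}|0\rangle .$$

The argument of Section 2.1, applied to $\hat\phi$, gives $h=-a$ for unit norm. Thus (2.8) holds in both sectors. The permutation symmetry of the three-point coupling gives $S_{\sigma\tau}(a,b)=S_{\tau\sigma}(b,a)$.

The R-sector inner product needs some care. The Fock-space form, for which $\psi_r^\dagger=\psi_{-r}$, pairs opposite values of $(-1)^F$, just as $\bar uu$ pairs opposite chiralities. Because $\{G_0,\psi_0^\mu\}=p^\mu$, any physical state can be written as $\chi=G_0\eta$. The physical product is

$$(\chi,\chi')=\langle\eta|\chi'\rangle,\qquad\text{equivalently}\qquad\langle\chi|\psi_0^\mu|\chi'\rangle=p^\mu\,(\chi,\chi'). \tag{3.2}$$

This is the string version of $\bar u\Gamma^\mu u\propto p^\mu$.

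Since $E_\phi$ commutes with $G_0$, its adjoint for this product is still $E_\phi^\dagger$. Also, $\{G_0,V_\phi(1)\}=V_{\hat\phi}(1)$ shows that the usual R-NS-R coupling $\langle\Phi|V_\phi(1)|\chi\rangle$ equals $(\Phi,E_\phi\chi)$.

By the no-ghost theorem, (3.2) is positive definite on $\mathcal H^-_p$ for future-directed $p$. For past-directed $p$ it is negative definite. To see this, apply the reflection $\alpha_r\to-\alpha_r$, $\psi_r\to-\psi_r$. It fixes every $G_r$ and sends $p$ to $-p$. It acts on the fermions as $(-1)^F$, and so reverses the sign of the Fock form.

We need one more relation. The coupling $\mathcal C:\mathcal H_a\otimes\mathcal H_b\to\mathcal H_{a+b}$, with both sectors included, intertwines the Hermitian spacetime supercharges [16]. So $\mathcal C\mathcal C^\dagger$ commutes with them. On the massive space $\mathcal H_{a+b}$ a supercharge is invertible and exchanges NS with R. The traces of $\mathcal C\mathcal C^\dagger$ over the two sectors are therefore equal:

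$$S_{++}+S_{--}=S_{+-}+S_{-+}. \tag{3.3}$$

Now let $n(a)\le n(b)$. Put $T=(-a\cdot b)\,\mathcal G(a)\,\mathcal G(b)$, and let a prime denote evaluation on $(a,b-a)$. By (2.14), either $b-a$ is future directed, or it carries no states and all primed quantities vanish. There are three cases.

*The lighter string is NS.* Take $\phi\in\mathcal H_a^+$, trace (2.8) over $\mathcal H_b^\tau$, and sum over $\phi$. All the inner products involved are positive, so

$$S_{+\tau}=T+S'_{+\tau}.$$

*The lighter string is R and the heavier is NS.* Take $\phi\in\mathcal H_b^+$ and a unit vector $\chi\in\mathcal H_a^-$. Equation (2.8) gives

$$(E_\phi\chi,E_\phi\chi)=-a\cdot b+(E_\phi^\dagger\chi,E_\phi^\dagger\chi).$$

The R state $E_\phi^\dagger\chi$ has the past-directed momentum $a-b$. The last term is therefore $-\sum_{\chi'}|(\chi',E_\phi^\dagger\chi)|^2$, where $\chi'$ runs over an orthogonal basis of $\mathcal H^-_{a-b}$ with $(\chi',\chi')=-1$. By crossing, these matrix elements couple two incoming R states of momenta $a$ and $b-a$ to the outgoing state $\phi$. Summing over $\phi$ and $\chi$ gives

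$$S_{-+}=T-S'_{--}.$$

*Both strings are R.* Use (3.3) for both pairs of momenta, together with the first two cases:

$$S_{--}=S_{+-}+S_{-+}-S_{++}=T+S'_{+-}-S'_{--}-S'_{++}=T-S'_{-+}.$$

The three cases combine into

$$S_{\sigma\tau}(a,b)=T+\sigma\,S_{\sigma,\,\sigma\tau}(a,b-a),\qquad n(a)\le n(b). \tag{3.4}$$

To solve this, use the sequence of Section 2.3, which now stops at the first negative level. If $p_1$ and $p_2$ are in sectors $\sigma$ and $\tau$, then a vector $xp_1+yp_2$ of the sequence is in sector $\sigma^x\tau^y$. By (3.4), the sign of $T_j$ is the product of the sectors of $a_0,\dots,a_{j-1}$. Define integers $x_j,y_j$ by

$$a_0+\cdots+a_{j-1}=p-a_j-b_j=x_jp_1+y_jp_2 .$$

The result is

$$\boxed{\;S_{\sigma\tau}=\sum_{j=0}^{J-1}\sigma^{x_j}\,\tau^{y_j}\,T_j ,\;} \tag{3.5}$$

where $T_j$ is as in (2.15), with the degeneracies (3.1). Summing over the sectors of the fragments leaves only positive terms:

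$$S=\sum_{\sigma,\tau}S_{\sigma\tau}=4\sum_{j:\ x_j,\,y_j\ {\rm even}}T_j . \tag{3.6}$$

The exact type II rate is (2.5), with this $S$ and with $2\mathcal G(n)$ in each denominator. By (3.3), the average over any one initial sector gives the same rate. For the heterotic string one uses (2.15) on the bosonic side and (3.6) on the supersymmetric side.

For the example $(6;1,2)$, the sequence has three terms and

$$S_{\sigma\tau}=442\,368+1024\,\sigma+64\,\tau .$$

As a check of the signs, take $n_1=0$. Then (3.5) becomes

$$S_{\sigma\tau}=8\ell\sum_{j\ge0}\sigma^j\,\mathcal G(n_2-j\ell). \tag{3.7}$$

This reproduces the factors $1/(1\mp w^\ell)$ found in light-cone gauge by Kawamoto and Matsuo [6]. The fermionic prefactor is also proportional to $\ell$ there, once the spinor is normalized with $u^\dagger u\propto\omega$. The check is independent, since we obtained $S_{-+}$ from the vertex operator of the heavy fragment.

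For $1\le n_1\le n_2$, the appendix shows that

$$\left|\frac{S_{\sigma\tau}}{\ell\,\mathcal G(n_1)\,\mathcal G(n_2)}-1\right|\le C\,n_1^{11/4}\,e^{-\pi\sqrt{8n_1}}, \tag{3.8}$$

with $C$ independent of all three levels. Massive R and NS states are thus emitted at the same rate, up to terms exponentially small in $\sqrt{n_1}$. The suppression proposed in [8] does not occur for the average string. When both fragments are highly excited in both chiralities, a given fragment is NS-NS in only a quarter of the decays.

Finally, Section 2.2 carries over to a fixed emitted NS state, with the other two strings in either sector. An empty space now requires only a negative level, and all earlier momenta in the chain are future directed. So the remainder vanishes, and (2.12) holds, whenever $\lambda>n_1^2$. For uncharged strings and an emitted mass $m$, this condition is simply $k>m^2/2M$.

## 4. Superstring decay with compactification and the total width

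We now sum over all channels for a type II string on a fixed torus, with $d+d_c=9$. Write the initial charges as $Q_X=Mv_X$. We let $M\to\infty$, with $v_L$ and $v_R$ tending to limits of length less than one, so that the string stays away from the BPS bound. The limit is taken in the coefficient of $\kappa^2$.

Call the fragment of lower energy the emitted one. Let it have energy $\omega$ and charges $q_X$, and define

$$\varpi_X=\omega-v_X\cdot q_X,\qquad\beta_X=\frac{\beta_H}{2\sqrt{1-v_X^2}},\qquad\beta_H=\pi\sqrt{8\alpha'} .$$

First keep its mass and charges fixed, and let $\omega$ tend to a value above that mass. For any fixed $j$ and large $M$, the first $j$ steps of the sequence all subtract $p_1$. Hence $(x_j,y_j)=(j,0)$ and

$$T_j=(\ell-2jn_1)\,\mathcal G(n_1)\,\mathcal G\big(p-(j+1)p_1\big).$$

We have $n(p-jp_1)=n-\frac{\alpha'}2jM\varpi+j^2n_1$. Together with the asymptotic degeneracy (A.1), this gives

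$$\frac{\ell}{M}\to\frac{\alpha'\varpi}{2},\qquad\frac{\mathcal G(p-jp_1)}{\mathcal G(p)}\to e^{-j\beta\varpi}.$$

By (A.2), the terms from the $j$-th onward add up to at most a constant times $M\,\mathcal G(n_1)\,\mathcal G(p-(j+1)p_1)$. We may therefore take the limit term by term:

$$\frac1M\,\frac{S_{\sigma+}+S_{\sigma-}}{2\mathcal G(n)}\ \longrightarrow\ \frac{\alpha'}{2}\,\mathcal G(n_1)\,\frac{\varpi}{e^{\beta\varpi}-\sigma}. \tag{4.1}$$

Each chirality supplies a Bose factor in the NS sector and a Fermi factor in the R sector, at every emitted level.

The total width also receives contributions from fragments whose masses grow with $M$. For these, (4.1) does not apply, and the Boltzmann factor is cancelled by the Hagedorn growth. In the appendix we use the exact formula to prove that, in string units and for $K\ge1$,

$$\sum_{\text{channels with }\omega\ge K}\Gamma\ \le\ C\kappa^2M\,K^{1-d/2}, \tag{4.2}$$

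with $C$ independent of $M$ and $K$. The exponent agrees with the spectrum $m^{-d/2}dm$ found in [2].

For $\omega<K$ only finitely many species can be emitted. For each of them the allowed energies are spaced by $2/\alpha'M$, and the rates are uniformly bounded by (A.3). By dominated convergence, the sum over these energies, divided by $M$, tends to an integral over $\omega$. We insert (4.1) in (2.5) and use $\Omega\,k^{d-2}d\omega=d^dk/\omega$. Since $d\ge3$, the bound (4.2) then allows $K\to\infty$, with a finite result:

$$\boxed{\;\lim_{M\to\infty}\frac{\Gamma_{\rm tot}}{M}=\frac{\pi\alpha'\kappa^2}{2}\sum_s\int\frac{d^dk}{(2\pi)^d\,\omega}\ \frac{\varpi_L}{e^{\beta_L\varpi_L}-\sigma_L}\ \frac{\varpi_R}{e^{\beta_R\varpi_R}-\sigma_R}.\;} \tag{4.3}$$

Here $s$ runs over all one-particle species of the compactified theory, including polarizations. The species has sectors $\sigma_L,\sigma_R$ and energy $\omega=\sqrt{k^2+m_s^2}$.

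Linear growth in $M$ and thermal factors for massless emission were already known [4–7]. Equation (4.3) gives the full coefficient, with all KK, winding and excited fragments included.

For an uncharged initial string the four sectors combine into

$$\lim_{M\to\infty}\frac{\Gamma_{\rm tot}}{M}=\frac{\pi\alpha'\kappa^2}{8}\sum_s\int\frac{d^dk}{(2\pi)^d}\,\frac{\omega}{\sinh^2(\beta_H\omega/2)}. \tag{4.4}$$

In four spacetime dimensions, for instance, the $256$ massless species contribute $6\zeta(3)\kappa^2/\pi^5\alpha'$. Every term in (4.3) is positive. The branching ratio into two massive strings therefore tends to a constant strictly between zero and one.

In [8] the toroidal rates were applied to the KKLMMT throat [17] by treating it as a flat box, following [18]. Massive emission was estimated to be suppressed relative to massless emission by a high power of the warp factor. In a flat box, however, a uniform redshift rescales $\sqrt{\alpha'}$ and the radii together. The exact branching ratios depend only on the levels, the charges and the torus moduli in string units, so they do not change. A relative suppression would have to come from effects beyond the box approximation, such as the spreading of massless wavefunctions out of the throat [3]. We have not computed those effects.

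## 5. Discussions

The averaged two-body decay rate of a closed string on a torus is determined by the level degeneracies alone, through (2.15) and (3.5). These formulas need no large-mass approximation. The same sums govern the joining of two strings, so they provide exact cubic rates for the Boltzmann equations of [2], including short strings and all superstring sectors.

Up to a sign, each bosonic term $T_j$ has the form of a wall-crossing jump of the dyon partition function $1/\Phi_{10}$ [14,15]. For fragments of non-negative level, the condition $\lambda>0$ for an open channel is the condition of negative discriminant. This is natural, because two three-string vertices joined along all their legs form a genus-two surface, and $1/\Phi_{10}$ is the chiral bosonic measure at genus two [19]. Our derivation does not use this correspondence.

Several questions remain open. Near threshold, the rate for emitting one specified state can depend on that state, and there we have computed only its sum over the level. We have found the mean total width, but not its spread among the states of a level. All the results hold at tree level on a flat torus, and a warped geometry needs further input.

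## Appendix A. Bounds for the sums over terms and channels

We set $\alpha'=2$. The letters $C$ and $c$ denote positive constants which may change from line to line.

The superstring degeneracy is strictly increasing for $n\ge0$, since $(1-w)$ times (3.1) has positive coefficients. Its asymptotic form is [8,16]

$$\mathcal G(n)\sim{\rm const}\cdot n^{-11/4}\,e^{\pi\sqrt{8n}} . \tag{A.1}$$

In terms of $\mu=\sqrt{2n}$, it is bounded above and below by constant multiples of $(1+\mu)^{-11/2}e^{2\pi\mu}$. We will use two consequences:

$$\sum_{m'<m}\mathcal G(m')\le C\sqrt m\,\mathcal G(m),\qquad \rho\equiv\sup_{\sqrt{m'}\le\sqrt m-1}\frac{\mathcal G(m')}{\mathcal G(m)}<1 .$$

The first follows by comparison with an integral. For the second, the largest ratio at fixed $m$ is below one, and it tends to $e^{-\pi\sqrt8}$ as $m\to\infty$.

**The sum over terms.** Start the sequence from any ordered future-directed pair $(a,b)$, and put $\ell_j=-a_j\cdot b_j$. Then $\ell_{j+1}=\ell_j-2n(a_j)\le\ell_j$. If the sequence continues past step $j$, the reversed triangle inequality gives

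$$\sqrt{n(b_j-a_j)}\le\sqrt{n(b_j)}-\sqrt{n(a_j)} .$$

As long as $n(a_j)\ge1$, each step therefore multiplies $\mathcal G(a_j)\mathcal G(b_j)$ by at most $\rho$. These terms are bounded by a geometric series.

Suppose that $n(a_i)=0$ first occurs at step $i$, and put $m=n(b_i)\le n(b)$. By monotonicity, the remaining terms add up to

$$8\ell_i\sum_{r\ge0}\mathcal G(m-r\ell_i)\le8\ell_i\,\mathcal G(m)+8\sum_{m'<m}\mathcal G(m')\le(\ell_i+C\sqrt m)\,\mathcal G(a_i)\,\mathcal G(b_i).$$

Combining the two parts,

$$\sum_jT_j\le C\,\big(-a\cdot b+\sqrt{n(b)}\,\big)\,\mathcal G(a)\,\mathcal G(b). \tag{A.2}$$

To prove (3.8), we may assume $n(p_2-p_1)\ge0$, since otherwise $S_{\sigma\tau}=T_0$. Apply (A.2) to the pair $\{p_1,p_2-p_1\}$. As $\ell>2\sqrt{n_2}$, the left side of (3.8) is at most

$$C\,\frac{\mathcal G(p_2-p_1)}{\mathcal G(p_2)}\le C(1+\delta)^{11/2}e^{-\pi\sqrt8\,\delta},\qquad\delta=\sqrt{n_2}-\sqrt{n(p_2-p_1)}\ge\sqrt{n_1}.$$

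The right side decreases with $\delta$, which gives (3.8).

**The sum over channels.** The constants may now depend on the torus and on the limits of $v_L$ and $v_R$.

In one chirality, let $\mu,\mu_1,\mu_2$ be the values of $\sqrt{2n}$ for the three strings. Let $e_1,e_2$ be the energies of $p_1,p_2$ in the rest frame of the chiral momentum $p$. Then $e_1+e_2=\mu$ and $e_1=\varpi/\sqrt{1-v^2}$.

The length of a fragment's charge vector is at most its energy, $|v|$ is bounded away from one, and $\omega\le M/2$. It follows that

$$c\,\omega\le e_1\le C\omega,\qquad cM\le e_2\le\mu\le M,\qquad \ell+\sqrt n\le CM(1+\omega).$$

Put $t=\mu-\mu_1-\mu_2$. Since $0\le e_i-\mu_i\le t$, we have $1+e_i\le(1+\mu_i)(1+t)$. Hence

$$\frac{\mathcal G(n_1)\,\mathcal G(n_2)}{\mathcal G(n)}\le C\,\frac{(1+t)^{11}e^{-2\pi t}}{(1+\omega)^{11/2}}\le\frac{C\,e^{-t}}{(1+\omega)^{11/2}} .$$

Next, $e_1^2-\mu_1^2$ is the squared length of the part of $p_1$ orthogonal to $p$. The vector

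$$y=p_1-\frac{\omega}{M}\,p=(0,\vec k,\,q-\omega v)$$

has the same orthogonal part, whose squared length is $y^2+(y\cdot p)^2/\mu^2\ge y^2$. Therefore

$$t\ge\frac{e_1^2-\mu_1^2}{2e_1}\ge c\,\frac{k^2+|q-\omega v|^2}{1+\omega}.$$

We insert these estimates and (A.2) in (2.5), for both chiralities. Every channel then obeys

$$\Gamma\le C\kappa^2\,\frac{k^{d-2}}{(1+\omega)^{9}}\,\exp\Big[-c\,\frac{k^2+|q_L-\omega v_L|^2+|q_R-\omega v_R|^2}{1+\omega}\Big]. \tag{A.3}$$

A channel is labelled by the charges $(q_L,q_R)$ and the levels $n_{1L},n_{2L}$. Level matching fixes the right-moving levels. We sum (A.3) over the channels with $r-1\le\omega<r$, where $r$ is a positive integer, in three steps.

1. At fixed charges, $\omega=(M^2+m_1^2-m_2^2)/2M$ depends only on $n_{1L}-n_{2L}$, where $m_1,m_2$ are the fragment masses. It moves in steps of $1/M$, so it takes at most $M+1$ values in the interval.
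2. At fixed charges and $\omega$, the quantity $k^2=\omega^2-q_L^2-2n_{1L}$ moves in steps of $2$. The sum of $k^{d-2}e^{-ck^2/r}$ is at most $Cr^{d/2}$.
3. The charges form a lattice in $\mathbb R^{2d_c}$, and $|q-\omega v|^2\ge\frac12|q-rv|^2-1$ in each chirality. Their Gaussian sum is at most $Cr^{d_c}$, wherever its centre lies.

The interval therefore contributes at most

$$C\kappa^2M\,r^{-9+d/2+d_c}=C\kappa^2M\,r^{-d/2},$$

where we used $d+d_c=9$. Summing over $r>K$ proves (4.2).
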